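\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ov}{\overline}

\begin{document}

\title{Centroids and the structure of $\omega$-stable rings and nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Myasnikov and Sohrabi that decompose $\omega$-stable rings of characteristic zero and $\omega$-stable nilpotent groups, and describe those of finite Morley rank. It rests on one observation: the centroid of an $\omega$-stable ring, restricted to any finite set, is a definable group.
\end{abstract}

Keywords: Centroid, Non-associative ring, Nilpotent group, $\omega$-stability, Morley rank

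\section{Introduction}

In this paper we give a new proof of the main structure theorems of Myasnikov and Sohrabi~\cite{MS}. The subject begins with Macintyre's work on $\omega$-stable abelian groups and fields~\cite{mac1,mac2}, which Cherlin and Reineke~\cite{CR} extended to commutative rings. Zilber~\cite{Z82} described the $\aleph_1$-categorical torsion-free nilpotent groups and the corresponding Lie algebras. Myasnikov and Sohrabi reached the general case by means of Myasnikov's theory of bilinear maps~\cite{M90a,M90b,M90c}. They interpret a tower of rings of endomorphisms, together with their actions, and cut out of it a largest ring of scalars. They then combine the decomposition theory of that ring with theorems of Cherlin--Reineke and Cohen. To obtain finite dimension they also prove, by a finite width argument, that the square of the ring is definable. Theirs is the only earlier proof of these theorems that we know.

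We now state the results. A \emph{ring} is an abelian group with a biadditive product, subject to no further identities. It is \emph{divisible} if its additive group is divisible, and of \emph{characteristic zero} if that group is torsion-free. A commutative associative ring with $1$ is called a \emph{scalar ring}. Definable sets may have parameters.

\begin{thm}\label{ring:stable}
Suppose that the ring $R$ is $\omega$-stable, and is either of characteristic zero or divisible. Then
$$R=R_1\times\cdots\times R_n\times R_0,$$
where $R_1,\ldots,R_n$ are directly indecomposable rings, each $R_i$ with $i\geq1$ is an algebra over an algebraically closed field $k_i$ of characteristic zero, and $R_0$ is divisible with zero multiplication. In characteristic zero, $R_0$ is thus a $\Q$-algebra.
\end{thm}

\begin{thm}\label{ring:fmr}
A ring of characteristic zero has finite Morley rank exactly when it has a decomposition as in Theorem~\ref{ring:stable} with $\dim_{k_i}R_i<\infty$ for $i\geq 1$. The same holds for divisible rings, with the added condition that $R_0$ has finitely many elements of each finite order.
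\end{thm}

For groups we write $G=D\ast C$ if $G=DC$ and the subgroups $D$ and $C$ commute elementwise. A \emph{$k$-group} is a nilpotent group with exponents in the field $k$ in the sense of P.~Hall (see~\cite{war}).

\begin{thm}\label{group:stable}
Every $\omega$-stable nilpotent group has the form $G=D\ast C$, with $D$ and $C$ definable and characteristic, $C$ of bounded exponent, and
$$D=D_1\times\cdots\times D_n\times D_0.$$
Here $D_0$ is divisible abelian, and for $i\geq1$ the group $D_i$ is a directly indecomposable $k_i$-group, with $k_i$ algebraically closed of characteristic zero. If $G$ is torsion-free, then $G=D$ and $D_0$ is a $\Q$-vector space.
\end{thm}

\begin{thm}\label{group:fmr}
A nilpotent group has finite Morley rank exactly when it has a decomposition as in Theorem~\ref{group:stable} in which $D_i$ is a unipotent algebraic group over $k_i$ for $i\geq1$, the groups $D_0$ and $C$ have finite Morley rank, and $D\cap C$ is finite. In particular, the torsion-free nilpotent groups of finite Morley rank are the direct products of a $\Q$-vector space and finitely many unipotent algebraic groups over algebraically closed fields of characteristic zero.
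\end{thm}

As in~\cite{MS}, this settles Conjecture~6.10 of Borovik and Nesin~\cite{BN94}.

\begin{cor}\label{BN}
If $D$ is a divisible nilpotent group of finite Morley rank with torsion subgroup $T$, then every direct complement of $T$ has finite Morley rank.
\end{cor}

Our proof works with the centroid $\Gamma$ of $R$ (see~\cite[Chapter~X]{Jac}). In general $\Gamma$ is not interpretable, but its restriction to any finite set is definable (Lemma~\ref{finite}). This lemma does two jobs. First, it presents the ring of scalars as a definable set of matrices over $R$, with an explicit product. Second, it makes finitely generated submodules definable, so that Morley rank bounds their length. We never have to interpret an action or to define $R^2$. Apart from basic properties of $\omega$-stability and Morley rank, the only model-theoretic result needed to decompose rings is Macintyre's theorem on fields.

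The plan of splitting $R$ along a commutative ring of scalars is that of \cite{M90c,MS}. The finite set $E$ in Section~\ref{centroid:sec}, and the separation of $R_0$ from the other factors, also come from Myasnikov's work. Lemma~\ref{finite} is an instance of the classical fact that the descending chain condition makes a module algebraically compact (see \cite{HZ,Prest}); the module here is $R$ under its left and right multiplications. The product formula~\eqref{product} is in the spirit of Mal'cev's recovery of a ring from a unitriangular group~\cite{Mal}, and bounding length by rank goes back to~\cite{CR}. Our contribution is to apply compactness to the centroid in place of the theory of bilinear maps.

Section~\ref{classical:sec} recalls the classical results we need. Section~\ref{centroid:sec} treats the centroid, and Section~\ref{algebras:sec} proves Theorems~\ref{ring:stable} and~\ref{ring:fmr}. The results on groups are deduced in Section~\ref{groups:sec}.

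\section{Classical results}\label{classical:sec}

A group definable in an $\omega$-stable structure satisfies the descending chain condition (DCC) on definable subgroups, and a definable subgroup of infinite index has smaller Morley rank~\cite[Section~7.1]{Marker}. The DCC has three immediate consequences:
\begin{itemize}
\item any intersection of definable subgroups is a finite subintersection, and so is definable;
\item a downward directed family of cosets of definable subgroups has a least member;
\item a definable torsion-free abelian group $M$ is divisible, since for $m\geq1$ the chain $m^jM$ stabilizes.
\end{itemize}
For the converse directions of our theorems, recall that finite Morley rank is preserved by interpretations and by finite direct products. Recall also that algebraically closed fields are strongly minimal, as are nonzero divisible abelian groups with finitely many elements of each finite order. Both facts follow from quantifier elimination.

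\begin{thm}[Macintyre~\cite{mac2}]\label{mac}
Infinite $\omega$-stable fields are algebraically closed.
\end{thm}

The next lemma follows from \cite{CR} and Cohen's theorem on coefficient fields. The part we need has a short proof, which we include.

\begin{lem}\label{scalar}
An $\omega$-stable scalar ring $A$ of characteristic zero is a finite product of local rings $A_i=k_i\oplus J_i$, where $J_i$ is the maximal ideal and $k_i\supseteq\Q$ is an algebraically closed subfield.
\end{lem}

\begin{proof}
The ring $A$ is divisible, hence a $\Q$-algebra. By the DCC on principal ideals, it is a finite product of definable rings without nontrivial idempotents. So assume that $A\neq0$ has no nontrivial idempotent. Given $a\in A$, the DCC yields $r\geq1$ and $b\in A$ with $a^r=ba^{2r}$. Then $ba^r$ is idempotent, so $a$ is a unit or $a^r=0$. Thus $A$ is local, and its maximal ideal $J$ is nil. Being the set of non-units, $J$ is definable, and $A/J$ is algebraically closed by Theorem~\ref{mac}.

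Let $k\supseteq\Q$ be a maximal subfield of $A$, and let $a\in A$. If $k[a]\cap J=0$, then $k[a]$ generates a subfield, so $a\in k$. Otherwise $p(a)\in J$ for some irreducible $p\in k[t]$. As $p$ and $p'$ are coprime, $p'(a)$ is a unit. Replacing $a$ by $a-p(a)/p'(a)$ preserves $a+J$ and replaces $p(a)$ by a multiple of $p(a)^2$. After finitely many such steps $p(a)=0$; then $k[a]$ is a field, and $a\in k$. Hence $A=k\oplus J$.
\end{proof}

The last two results are used only for groups, as they are in~\cite{MS}.

\begin{thm}[Nesin~{\cite[Theorems 2 and 3]{N91}}]\label{nesin}
An $\omega$-stable nilpotent group is a central product $D\ast C$ of definable characteristic subgroups, with $D$ divisible and $C$ of bounded exponent. The torsion subgroup $T$ of $D$ is central, and $D=T\times N$ for some torsion-free divisible subgroup $N$.
\end{thm}

If $L$ is a nilpotent Lie $\Q$-algebra, let $\exp L$ denote the set $L$ with the Baker--Campbell--Hausdorff product
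\begin{equation}\label{bch}
x\circ y=x+y+\tfrac12[x,y]+\cdots.
\end{equation}

\begin{thm}[Mal'cev correspondence; see {\cite[Chapter 10]{Kh}}, {\cite[Chapter 12]{war}}, {\cite[Chapter 14]{Milne}}]\label{malcev}
The functor $\exp$ is an equivalence between nilpotent Lie $\Q$-algebras and torsion-free divisible nilpotent groups. Rational multiples correspond to rational powers, subalgebras to divisible subgroups, and direct products to direct products. If $L$ is an algebra over a field $k\supseteq\Q$, then $\exp L$ is a $k$-group. If also $\dim_kL<\infty$, it is a unipotent algebraic group over $k$.
\end{thm}

\section{The centroid}\label{centroid:sec}

In this section $R$ is any $\omega$-stable ring. Let $R^2$ be the additive subgroup generated by all products, let $Z=\{z\in R: zR=Rz=0\}$, and put $\ov R=R/Z$. The \emph{centroid} $\Gamma$ consists of the maps $\alpha:R\to R$ such that
\begin{equation}\label{centroid}
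\alpha(x+y)=\alpha(x)+\alpha(y),\qquad \alpha(xy)=\alpha(x)y=x\alpha(y)\qquad(x,y\in R).
\end{equation}
It is an associative ring with $1$ under composition. It preserves $Z$ and $R^2$, and contains the projection onto any direct factor of $R$.

\subsection{Restriction to a finite set}

For a finite set $X$, we write $R^X$ for the group of maps from $X$ to $R$.

\begin{lem}\label{finite}
For every finite $X\subseteq R$, the subgroup $\Gamma|_X=\{\alpha|_X:\alpha\in\Gamma\}$ of $R^X$ is definable. In particular $\Gamma x$ is definable for every $x\in R$.
\end{lem}

\begin{proof}
Regard \eqref{centroid} as an infinite system of homogeneous linear equations in the unknowns $\alpha(x)$, $x\in R$. Call a partial map $a$ from $R$ to $R$ \emph{consistent} if every finite subsystem $\Sigma$ has a solution extending $a$. Only finitely many unknowns occur in $\Sigma$, so the restrictions of its solutions to $X$ form a definable subgroup of $R^X$. The set of consistent maps with domain $X$ is the intersection of these subgroups, and is therefore definable. It remains to extend each consistent map $a$ to an element of $\Gamma$.

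The union of a chain of consistent maps is consistent, again because each $\Sigma$ involves finitely many unknowns. By Zorn's lemma we may assume that $a$ is maximal. Let $x\in R$. For each $\Sigma$, the values at $x$ of the solutions of $\Sigma$ extending $a$ form a coset of a definable subgroup of $R$. These cosets shrink as $\Sigma$ grows, so they have a common element $y$. Then $a\cup\{(x,y)\}$ is consistent, and by maximality $a$ is defined at $x$. Thus $a$ is total, and it satisfies every equation in \eqref{centroid}.
\end{proof}

\subsection{The ring of scalars}

By \eqref{centroid}, an element $\alpha\in\Gamma$ kills $R^2$ if and only if $\alpha(R)\subseteq Z$. Such elements form an ideal $I$, and
$$A=\Gamma/I$$
acts faithfully on both $R^2$ and $\ov R$.

\begin{prop}\label{A}
The ring $A$ is commutative and is isomorphic to a ring definable in $R$. Hence it is an $\omega$-stable scalar ring.
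\end{prop}

\begin{proof}
For $\alpha,\beta\in\Gamma$ we have
\begin{equation}\label{product}
\alpha\beta(xy)=\alpha(x)\beta(y)=\beta\alpha(xy),
\end{equation}
so $A$ is commutative. By the DCC there is a finite set $E\subseteq R$ such that $Z=\{z: zE=Ez=0\}$. Attach to $\alpha\in\Gamma$ the matrix
$$M(\alpha)=\bigl(\alpha(ef)\bigr)_{e,f\in E}\in R^{E\times E}.$$
The map $M$ is additive and vanishes on $I$. Conversely, let $M(\alpha)=0$. Then $\alpha(e)f=f\alpha(e)=0$ for all $e,f\in E$, so $\alpha(E)\subseteq Z$. For $x\in R$ and $e\in E$ it follows that $\alpha(x)e=x\alpha(e)=0$ and $e\alpha(x)=\alpha(e)x=0$. Hence $\alpha\in I$.

So $M$ identifies $A$ with a subgroup of $R^{E\times E}$. By \eqref{product}, the graph of multiplication becomes the set of triples of matrices
$$\Bigl(\bigl(a(e)f\bigr),\ \bigl(b(e)f\bigr),\ \bigl(a(e)b(f)\bigr)\Bigr),\qquad a,b\in\Gamma|_E.$$
This set is definable by Lemma~\ref{finite}, and its first projection is $M(\Gamma)$.
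\end{proof}

\begin{rem}
One cannot hope to interpret $\Gamma$ itself. For the three-dimensional Heisenberg Lie algebra over $\mathbb C$, the ideal $I$ consists of all additive maps $R/R^2\to Z$, and so has cardinality greater than $|R|$.
\end{rem}

\section{$\omega$-stable rings}\label{algebras:sec}

We keep the notation of Section~\ref{centroid:sec}.

\subsection{The decomposition}

\begin{proof}[Proof of Theorem~\ref{ring:stable}]
An $\omega$-stable ring of characteristic zero is divisible, so we assume that $R$ is divisible. Since $(mx)y=x(my)$ and $mR=R$ for $m\geq1$, the relation $mx\in Z$ implies $x\in Z$. Thus $Z$ is divisible and $\ov R$ is a $\Q$-vector space. As $A$ acts faithfully on $\ov R$, it has characteristic zero. By Proposition~\ref{A} and Lemma~\ref{scalar},
$$A=A_1\times\cdots\times A_n\ \supseteq\ K=k_1\times\cdots\times k_n,$$
where $A_i=k_i\oplus J_i$ is local and $k_i$ is algebraically closed. (If $R^2=0$, then $n=0$.) Let $\varepsilon_i$ be the identity of $A_i$.

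\emph{Making $K$ act.} Every $K$-module is semisimple. So the image of $R^2$ in $\ov R$, which is a $K$-submodule, has a $K$-complement $\ov V$. Since $Z$ is divisible, the map $R\to\ov R$ has an additive section. Let $V$ be the image of $\ov V$ under it, with the $K$-action carried over from $\ov V$. Then
$$S=V\oplus R^2$$
is an ideal of $R$ and a $K$-module, and $S\to\ov R$ is $K$-linear and surjective with kernel $S\cap Z=R^2\cap Z$. Let $\lambda\in K$ be represented by $\alpha\in\Gamma$, and let $x,y\in S$. Then $\lambda x\equiv\alpha(x)\pmod Z$, whence
$$(\lambda x)y=\alpha(x)y=\alpha(xy)=\lambda(xy).$$
Likewise $x(\lambda y)=\lambda(xy)$. So $S$ is a $K$-algebra, and is the direct product of the $k_i$-algebras $R_i=\varepsilon_iS$. Each of these is nonzero, because $\varepsilon_iR^2\neq0$.

\emph{Splitting off $R_0$.} The group $S\cap Z$ is a $K$-module, hence divisible. So $Z=(S\cap Z)\oplus R_0$ for some divisible subgroup $R_0$. Since $R=S+Z$, we get $R=S\times R_0$.

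\emph{Indecomposability.} Suppose that $R_i=P\times Q$ as rings, with $i\geq1$. The projections of $R$ onto $P$ and $Q$ belong to $\Gamma$, and their sum acts on $R^2$ as $\varepsilon_i$. Their images in $A$ are therefore orthogonal idempotents with sum $\varepsilon_i$. Since $A_i$ is local, one of the projections lies in $I$, say the projection $\pi$ onto $P$. Then $P=\pi(R)\subseteq S\cap Z\subseteq R^2$, and so $P=\pi(P)\subseteq\pi(R^2)=0$.
\end{proof}

\subsection{Finite Morley rank}

\begin{proof}[Proof of Theorem~\ref{ring:fmr}]
Let $R$ have finite Morley rank $d$, and decompose it as above. A finitely generated $A$-submodule of $\ov R$ has preimage $Z+\Gamma x_1+\cdots+\Gamma x_r$ in $R$, which is definable by Lemma~\ref{finite}. Submodules are $\Q$-subspaces, so a proper inclusion between two of these preimages has infinite index and raises the rank. Chains of finitely generated submodules thus have length at most $d$, and so the $A$-module $\ov R$ has finite length. The simple $A$-modules are the $A_i/J_i\cong k_i$, and they remain simple over $K$. Hence $\ov R$ has finite length over $K$.

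Choose $s_1,\ldots,s_r\in S$ whose images generate $\ov R$ over $K$. The products $s_js_l$ then generate $R^2$ over $K$, while $V$ is isomorphic to a direct summand of $\ov R$. So $S=V\oplus R^2$ is finitely generated over $K$, that is, $\dim_{k_i}R_i<\infty$ for $i\geq1$.

Next put $R[m]=\{x\in R:mx=0\}$. By divisibility, all factors of the chain of definable subgroups $R[m]\leq R[m^2]\leq\cdots$ are isomorphic to $R[m]$. As the rank is finite, $R[m]$ is finite. This gives the condition on $R_0$.

Conversely, a finite-dimensional $k_i$-algebra is definable in $k_i$ from its structure constants, and a ring $R_0$ as in the statement is zero or strongly minimal. Their product has finite Morley rank.
\end{proof}

\section{Nilpotent groups}\label{groups:sec}

\subsection{The Lie ring of a divisible nilpotent group}

Let $D$ be a divisible $\omega$-stable nilpotent group. By Theorems~\ref{nesin} and~\ref{malcev}, we may write $D=T\times\exp L$, with $T$ a divisible abelian torsion group. Give $T$ the zero bracket. Then $R=T\times L$ is a divisible Lie ring on the same underlying set as $D$. Neither factor need be definable, and this is why we allowed torsion in Theorems~\ref{ring:stable} and~\ref{ring:fmr}. For $T=1$ the next lemma is well known (see~\cite{AW}).

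\begin{lem}\label{lie}
The ring $R$ is definable in the group $D$.
\end{lem}

\begin{proof}
Let $F$ be the free nilpotent Lie $\Q$-algebra on $x,y$ of class $c\geq1$, where $c$ is at least the class of $L$. Let $H$ be the subgroup of $\exp F$ generated by the rational powers of $x$ and $y$. Its abelianization is divisible, hence so are its lower central factors, which are quotients of tensor powers of the abelianization. Therefore the nilpotent group $H$ is divisible, and so it is a subalgebra of $F$.

It follows that $x+y$ and $[x,y]$ are group words in $x^{1/m}$ and $y^{1/m}$ for some $m\geq1$. In other words, there are group words $s$ and $b$ such that
\begin{equation}\label{words}
u^m+v^m=s(u,v),\qquad [u^m,v^m]=b(u,v)
\end{equation}
for all $u,v\in L$. Passing to $F/[F,F]$ shows that both exponent sums of $s$ are $m$, and both exponent sums of $b$ are $0$. So \eqref{words} holds in $T$ too, and hence in $D$. Every element of $D$ is an $m$-th power, so \eqref{words} defines the sum and the bracket of $R$.
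\end{proof}

\subsection{The structure theorems}

\begin{proof}[Proof of Theorem~\ref{group:stable}]
Write $G=D\ast C$ as in Theorem~\ref{nesin}; if $G$ is torsion-free, then $C=1$. By Lemma~\ref{lie}, the divisible ring $R$ attached to $D$ is $\omega$-stable. Decompose it as $R_1\times\cdots\times R_n\times R_0$ by Theorem~\ref{ring:stable}.

The group law of $D$ is given by \eqref{bch}, with the terms after $x+y$ evaluated in the $\Q$-vector space $R^2=L^2$. This formula can be computed separately in each direct factor of $R$. Hence $D$ is the direct product of the $k_i$-groups $D_i=\exp R_i$, $i\geq1$, and the additive group $D_0$ of $R_0$. Direct factors of $D_i$ are again torsion-free and divisible, so by Theorem~\ref{malcev} the indecomposability of $R_i$ passes to $D_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{group:fmr}]
If $G$ has finite Morley rank, then so do $C$, $D$ and $R$. Use the decomposition of Theorem~\ref{ring:fmr} in the preceding proof. For $i\geq1$ the algebra $R_i$ is finite-dimensional, so $D_i$ is a unipotent algebraic group. The divisible abelian group $D_0$ has finitely many elements of each finite order, so it has finite Morley rank. It contains all the torsion of $D$, so the subgroup $D\cap C$, having bounded exponent, is finite.

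Conversely, an algebraic group over $k_i$ is definable in $k_i$. Thus $D$ has finite Morley rank, and so does $G$, which is a quotient of $D\times C$ by a finite normal subgroup. This direction does not use indecomposability, and the statement on torsion-free groups follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{BN}]
Decompose $D$ as above. A complement of $T$ is isomorphic to $D/T\cong D_1\times\cdots\times D_n\times(D_0/T)$. Since $D_0/T$ is a $\Q$-vector space, Theorem~\ref{group:fmr} applies.
\end{proof}

\end{document}
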